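\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30mm,left=23mm,right=23mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\title{\Large\textbf{TUR\'AN DENSITIES FOR LOCALLY SPARSE HYPERGRAPHS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is $(s,L)$-sparse if no $r+s$ of its vertices span more than $L$ edges. The problem of finding the greatest density of such a hypergraph goes back to Brown, Erd\H{o}s and S\'os. For $s=1$, its order of magnitude as $r\to\infty$ was found recently by Pikhurko, Yang and Zhu, and by Pickhardt. We find it for every fixed $s$ and all $L$: the density is zero if $L<2^s$, and it is $\Theta(L/r^s)$ as soon as $L\geq 2^s$.

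Our construction starts from the bases of a finite vector space, which Ellis, Ivan and Leader used to avoid daisies, and thins them out by means of quadrics. It also gives codes over large alphabets that can be list-decoded from $s$ insertions with optimal list size and, up to an additive constant, optimal redundancy, and it determines the order of growth in a generalisation of a multiplicative problem of Erd\H{o}s.

(\emph{MSC class:} 05D05, 05C65.)
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$. An \emph{$r$-graph} on $[n]$ is a family $\cF$ of $r$-element subsets of $[n]$, and its \emph{density} is $|\cF|/\binom nr$. Call $\cF$ \emph{$(s,L)$-sparse} if every set of $r+s$ vertices spans at most $L$ edges. Brown, Erd\H{o}s and S\'os \cite{bes} raised the problem of how large such an $r$-graph can be. By averaging, the greatest density of an $(s,L)$-sparse $r$-graph on $[n]$ is non-increasing for $n\geq r+s$. We denote its limit by $\pi(r,s,L)$. Very few non-trivial values of this function are known, and we shall be interested in its behaviour when $s$ is fixed and $r$ is large.

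There are two obstructions to having a large density. First, averaging over the $(r+s)$-sets gives
\begin{equation}\label{eq:average}
\pi(r,s,L)\leq \frac{L}{\binom{r+s}{s}}\leq \frac{s!\,L}{r^s}.
\end{equation}
Secondly, by a theorem of Erd\H{o}s \cite{erdos64}, every large $r$-graph of positive density contains a complete $r$-partite $r$-graph with all parts of size two. If $r\geq s$, we may take both vertices from $s$ of the parts and one vertex from each of the others, obtaining $r+s$ vertices that span $2^s$ edges. Hence
\begin{equation}\label{eq:zero}
\pi(r,s,L)=0\qquad\text{if } r\geq s \text{ and } L<2^s.
\end{equation}

Most attention has gone to the case $s=1$, $L=2$, where one forbids the $r$-graph with $r+1$ vertices and three edges. Frankl and F\"uredi \cite{ff} gave the lower bound $2^{1-r}$. This was raised to $r^{-2}$ by Sidorenko \cite{sid}, to $\Omega(r^{-2}\sqrt{\log r})$ by Clemen \cite{clemen}, and to $r^{-1}(\log r)^{-2-o(1)}$ by Yang and Zhu \cite{yz}. Finally, Pikhurko, Yang and Zhu \cite{pyz} proved that $\pi(r,1,2)\geq(1/e-o(1))/r$, and deduced that $\pi(r,1,L)=\Theta(L/r)$ for $2\leq L\leq r$. They report that the order of magnitude was obtained independently by Pickhardt.

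We are not aware of any corresponding result for $s\geq2$. At the critical value $L=2^s$, the best bound we can extract from the literature is $\Omega(r^{-2s})$. It comes from blowing up a constant-weight code of Graham and Sloane \cite{gs} of length $r^2$ and distance $2s+2$, just as Sidorenko does for $s=1$. Our main result is that, up to a constant factor, (\ref{eq:average}) and (\ref{eq:zero}) are the only obstructions.

\begin{theorem}\label{thm:main}
For every $s\geq1$ there is a constant $c_s>0$ such that, whenever $r\geq s$ and $2^s\leq L\leq\binom{r+s}{s}$,
$$\frac{c_sL}{r^s}\leq\pi(r,s,L)\leq\frac{s!\,L}{r^s}.$$
\end{theorem}

So the density jumps from zero straight to the order given by averaging, and there is no intermediate range of $L$. Theorem \ref{thm:main} follows quickly from its first case, $L=2^s$, which we prove in the following form.

\begin{theorem}\label{thm:critical}
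For every $s\geq1$ there is a constant $c=c(s)>0$ with the following property. For all $n\geq r\geq1$ there is an $r$-graph on $[n]$ of density at least $cr^{-s}$ in which, for each $0\leq j\leq s$, every set of $r+j$ vertices spans at most $2^j$ edges.
\end{theorem}

Our starting point is the idea by which Ellis, Ivan and Leader \cite{eil} showed that the Tur\'an densities of daisies do not tend to zero. If the vertices are labelled by vectors in $\F_q^r$, then a positive proportion of the $r$-sets are bases, however large $r$ is, and yet the bases close to a given one are governed by a vector space of bounded dimension. Grebennikov and Marciano \cite{gm} brought in one further fixed vector. We shall record a basis by the coordinates it gives to such a vector. The bases inside an $(r+s)$-set then become points of an $s$-dimensional affine space, and we keep those that lie on $s$ quadrics. Thus the number $2^s$, which arose above from complete $r$-partite hypergraphs, reappears as the bound in B\'ezout's theorem.

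The closest earlier work is \cite{pyz}. There the edges inside an $(r+1)$-set are placed on a projective line, which is cut by a quadric containing no lines, and degenerate sets are deleted. Our $r$-graph is, in effect, the intersection of $s$ of theirs, built on the same vectors. The new difficulty is that for $s\geq2$ the quadrics can meet in a curve, or something larger, in many different ways. Each edge lies in about $r^{2s}$ sets of size $r+s$, and we have to show that typically it is not affected by this in any of them. The estimate that does so, Lemma \ref{lem:isolated} below, has no room to spare.

\vspace{0.5cm}

We give two applications. The first is to coding. A code $C\subset[n]^r$ is \emph{list-decodable from $s$ insertions with list size $L$} if every word in $[n]^{r+s}$ contains at most $L$ different codewords as subsequences. Its \emph{redundancy} is $\log_2(n^r/|C|)$.

\begin{theorem}\label{thm:codes}
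Let $r\geq s\geq 1$. If $n>r^2$, then the least redundancy of a code in $[n]^r$ that is list-decodable from $s$ insertions with list size $2^s$ is $s\log_2r+O_s(1)$. With list size $2^s-1$, the least redundancy tends to infinity as $n\to\infty$.
\end{theorem}

In other words, $2^s$ is exactly the list size at which the redundancy can be bounded independently of the alphabet.

The second application is to number theory. Let $M_s(x)$ be the maximum of $\sum_{a\in A}1/a$ over all sets $A$ of positive integers up to $x$ such that every integer has at most $2^s$ representations as $ab$, with $a\in A$ and $b$ a product of exactly $s$ primes. Erd\H{o}s \cite{erdos73} considered the case $s=1$, and observed that $M_1(x)=O(\log x/\log\log x)$.

\begin{theorem}\label{thm:integers}
For each fixed $s\geq1$ we have $M_s(x)=\Theta\big(\log x/(\log\log x)^s\big)$.
\end{theorem}

For $s=1$, both applications could equally be deduced from \cite{pyz}.

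\section{Sparse hypergraphs can have density of order $r^{-s}$}

In this section we prove Theorem \ref{thm:critical}. Varieties are always taken over an algebraically closed field and need not be irreducible. A point of a variety is \emph{isolated} if it forms an irreducible component by itself. We use B\'ezout's inequality in the following form (see \cite{heintz}): if a variety in affine space is cut out by $m$ polynomials of degree at most $\delta$, where $\delta\geq1$, then the degrees of its irreducible components sum to at most $\delta^m$. In particular, $j$ polynomials of degree at most two have at most $2^j$ isolated common zeros, whether or not their zero set has other components.

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:isolated}
For every $j\geq1$ there is a constant $C_j$ with the following property. Let $q$ be an odd prime, let $\eta\in\F_q$ be a non-square, and let $\alpha_i,\beta_i,\gamma_i$ $(1\leq i\leq j)$ be independent, uniformly random linear forms on $\F_q^j$. Then the probability that the origin is not an isolated point of
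$$Z=\big\{z\in\Fb^{\,j}:\ \alpha_i(z)^2-\eta\beta_i(z)^2=\gamma_i(z)\text{ for all }i\in[j]\big\}$$
is at most $C_jq^{-2j}$.
\end{lemma}

We first show how the lemma gives the theorem. We shall work on $r^2$ vertices, which is just enough for a blow-up to lose only a constant factor.

\begin{proof}[Proof of Theorem \ref{thm:critical}.]
Choose an integer $K\geq6$, depending only on $s$, such that $\sum_{j=1}^sC_jK^{-2j}\leq1/2$. Let $q$ be a prime with $Kr\leq q\leq2Kr$, let $\eta\in\F_q$ be a non-square, and put $N=r^2$. Fix a non-zero vector $w\in\F_q^r$.

Give each $x\in[N]$ a uniformly random vector $v_x\in\F_q^r$, and choose uniformly random linear forms $\alpha_i,\beta_i,\gamma_i$ on $\F_q^N$ for $1\leq i\leq s$. All of these choices are independent. Put
$$Q_i=\alpha_i^2-\eta\beta_i^2-\gamma_i.$$
For $U\subset[N]$, let
$$\Lambda_U=\Big\{u\in\Fb^{\,N}:\ u_x=0\text{ for all }x\notin U,\ \ \sum_{x\in U}u_xv_x=w\Big\}.$$
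If the vectors $v_x$ with $x\in U$ span $\F_q^r$, then $\Lambda_U$ is an affine space of dimension $|U|-r$. In particular, if the vectors of an $r$-set $A$ form a basis, then $\Lambda_A$ consists of a single point $u^A$, which lies in $\F_q^N$. We call an $r$-set $A$ \emph{full} if its vectors form a basis and $u^A_x\neq0$ for all $x\in A$. Note that a full set $A$ can be recovered from $u^A$, as its support. For $|U|=r+j$ with $1\leq j\leq s$, let
$$Z_U=\{u\in\Lambda_U:\ Q_1(u)=\cdots=Q_j(u)=0\}.$$
Now let $\cG$ consist of all $r$-sets $A\subset[N]$ such that
\begin{itemize}
\item[(a)] $A$ is full;
\item[(b)] $Q_1(u^A)=\cdots=Q_s(u^A)=0$;
\item[(c)] $u^A$ is an isolated point of $Z_U$ for every $U\supset A$ with $r<|U|\leq r+s$.
\end{itemize}

We claim that, for $0\leq j\leq s$, every set $U$ of size $r+j$ spans at most $2^j$ edges of $\cG$. This is trivial if $j=0$ or if $U$ spans no edge. Otherwise $\Lambda_U$ has dimension $j$, and by (a) and (c) the edges inside $U$ give distinct isolated points of $Z_U$. The claim therefore follows from B\'ezout's inequality.

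Next we estimate the probability that a fixed $r$-set $A$ belongs to $\cG$. Its vectors fail to be a basis with probability at most $\sum_{k=1}^rq^{-k}\leq2/q$. Given that they are a basis, $u^A$ is uniformly distributed on the non-zero vectors of $\F_q^N$ supported in $A$, so each of its $r$ coordinates in $A$ vanishes with probability less than $1/q$. Thus (a) holds with probability at least $1-(r+2)/q\geq1/2$.

Fix all the vectors $v_x$, in such a way that (a) holds, and write $u=u^A$. As $u\neq0$, the $3s$ values $\alpha_i(u),\beta_i(u),\gamma_i(u)$ are independent and uniform in $\F_q$. So (b) holds with probability exactly $q^{-s}$.

Now fix these $3s$ values as well, in such a way that (b) holds. Let $U=A\cup\{x_1,\ldots,x_j\}$ be a set of size $r+j$, where $1\leq j\leq s$. Since $A$ gives a basis, for each $k\in[j]$ there is a unique $d^k\in\F_q^N$, supported in $A\cup\{x_k\}$, with $d^k_{x_k}=1$ and $\sum_xd^k_xv_x=0$. Writing $d(z)=\sum_kz_kd^k$, the map $z\mapsto u+d(z)$ is an affine isomorphism from $\Fb^{\,j}$ to $\Lambda_U$ that takes the origin to $u$. Since $Q_i(u)=0$, we have
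$$Q_i(u+d(z))=\alpha_i'(z)^2-\eta\beta_i'(z)^2-\gamma_i'(z),$$
where
$$\alpha_i'(z)=\alpha_i(d(z)),\qquad\beta_i'(z)=\beta_i(d(z)),\qquad
\gamma_i'(z)=\gamma_i(d(z))-2\alpha_i(u)\alpha_i'(z)+2\eta\beta_i(u)\beta_i'(z).$$
The vectors $u,d^1,\ldots,d^j$ are linearly independent. Hence, despite our conditioning, the forms $\alpha_i\circ d$, $\beta_i\circ d$, $\gamma_i\circ d$ are independent and uniform, and so the same is true of $\alpha_i',\beta_i',\gamma_i'$. By Lemma \ref{lem:isolated}, the point $u$ fails to be isolated in $Z_U$ with probability at most $C_jq^{-2j}$. Summing over $U$, we see that (c) fails with probability at most
$$\sum_{j=1}^sN^jC_jq^{-2j}\leq\sum_{j=1}^sC_jK^{-2j}\leq\frac12.$$
Altogether, $A\in\cG$ with probability at least $q^{-s}/4$. We may therefore fix an outcome in which $\cG$ has density at least $q^{-s}/4$.

It remains to pass from $N$ vertices to $n$. Choose a uniformly random map $\phi:[n]\to[N]$, and let $\cF$ consist of the $r$-sets that $\phi$ maps bijectively onto edges of $\cG$. A given $r$-set is mapped injectively with probability at least $1-\binom r2/N\geq1/2$, and in that case its image is a uniformly random $r$-set. So for some $\phi$ the density of $\cF$ is at least
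$$\frac{q^{-s}}8\geq\frac1{8(2K)^s}\,r^{-s}.$$
Finally, let $U\subset[n]$ have size $r+j$, where $j\leq s$, and suppose that $U$ spans an edge of $\cF$. Then $|\phi(U)|=r+k$ for some $0\leq k\leq j$. If the non-empty fibres of $\phi$ in $U$ have sizes $m_1,\ldots,m_{r+k}$, then $\sum_i(m_i-1)=j-k$. The set $\phi(U)$ spans at most $2^k$ edges of $\cG$, and each of these is the image of at most
$$\prod_im_i\leq\prod_i2^{m_i-1}=2^{j-k}$$
edges inside $U$. So $U$ spans at most $2^j$ edges of $\cF$.
\end{proof}

It remains to prove Lemma \ref{lem:isolated}. Over $\Fb$ the form $\alpha^2-\eta\beta^2$ splits, so we shall study equations of the shape $gh=b$, with $g$, $h$ and $b$ linear. The origin fails to be isolated when there is a curve of solutions through it. Curves other than lines will be dealt with by counting dimensions. That count is too weak for lines, and it is there that we use the fact that $\eta$ is a non-square. The use of random polynomials whose zero sets are typically small is in the spirit of Bukh \cite{bukh}, and a similar way of counting dimensions, one equation at a time, appears in work of Tseng \cite{tseng}.

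We need two auxiliary lemmas. The first says that a given curve imposes many conditions on a single equation.

\begin{lemma}\label{lem:curve}
Let $\K$ be algebraically closed, and let $\Gamma\subset\K^j$ be an irreducible curve through the origin whose linear span has dimension $e$. Then the triples $(g,h,b)$ of linear forms on $\K^j$ such that $gh=b$ on $\Gamma$ form a variety of dimension at most $3j-2e$.
\end{lemma}

\begin{proof}
The restrictions of the linear forms to $\Gamma$ make up an $e$-dimensional subspace $W$ of the function field of $\Gamma$, and the kernel of the restriction map has dimension $j-e$. So it is enough to show that
$$X=\{(g,h,b)\in W^3:\ gh=b\}$$
has dimension at most $e$. If $b=0$ then $g=0$ or $h=0$, so this part of $X$ has dimension $e$.

For the part with $b\neq0$, we pass to the smooth projective model of $\Gamma$. Let $\nu$ be the order of vanishing at a point lying above the origin, and let $m$ be the least value of $\nu$ on $W\setminus\{0\}$. Then $m\geq1$. If $gh=b$ then $\nu(b)\geq2m>m$, so $b$ lies in a fixed proper subspace of $W$, which has dimension at most $e-1$.

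It therefore suffices to show that, for fixed $b\neq0$, the solutions $(g,h)$ form a set of dimension at most one. Choose a divisor $D$ such that $\operatorname{div}f\geq-D$ for all non-zero $f\in W$. If $gh=b$, then
$$-D\leq\operatorname{div}g=\operatorname{div}b-\operatorname{div}h\leq\operatorname{div}b+D.$$
This leaves only finitely many possibilities for $\operatorname{div}g$. Each of them determines $g$ up to a scalar, and $g$ determines $h$.
\end{proof}

The second lemma is a standard way of turning a bound on dimension into a bound on the number of points. By a \emph{constructible condition} on $m$ variables we mean a finite Boolean combination of polynomial equations with integer coefficients. Such a condition makes sense over every field.

\begin{lemma}\label{lem:count}
For every constructible condition $\cE$ on $m$ variables there is a constant $C$ with the following property. Let $q$ be a prime and let $t\geq0$. Suppose that, for every algebraically closed field $\K\supset\F_q$ and every $\theta\in\K^m$ satisfying $\cE$, the field $\F_q(\theta)$ has transcendence degree at most $t$ over $\F_q$. Then, for any invertible linear map $T$ of $\Fb^{\,m}$, there are at most $Cq^t$ points $x\in\F_q^m$ such that $Tx$ satisfies $\cE$.
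\end{lemma}

\begin{proof}
As $\cE$ is a finite disjunction of conditions of the form `$f_1=\cdots=f_k=0$ and $f\neq0$', we may assume that it is one of these. Let $V$ be an irreducible component of $\{f_1=\cdots=f_k=0\}\subset\Fb^{\,m}$ on which $f$ does not vanish identically. The generic point of $V$ satisfies $\cE$ and generates a field of transcendence degree $\dim V$. Hence $\dim V\leq t$. These components cover all the points that satisfy $\cE$, and by B\'ezout's inequality the sum of their degrees is bounded in terms of $\cE$ alone.

Now, an irreducible variety of dimension $d$ and degree $\Delta$ in $\Fb^{\,m}$ contains at most $\Delta q^d$ points of $\F_q^m$. This follows by induction on $d$: if $d\geq1$, some coordinate is non-constant on the variety, and each of the $q$ relevant slices has dimension at most $d-1$ and total degree at most $\Delta$. Applying this to each $T^{-1}V$ completes the proof.
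\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:isolated}.]
Let $\K\supset\F_q$ be algebraically closed. We regard a point $\theta\in\K^{3j^2}$ as a list of $j$ triples $\theta_i=(g_i,h_i,b_i)$ of linear forms on $\K^j$, and put
$$Z(\theta)=\{z\in\K^j:\ g_i(z)h_i(z)=b_i(z)\text{ for all }i\in[j]\}.$$
Consider the following three properties of $\theta$.
\begin{itemize}
\item[(N)] The origin is not an isolated point of $Z(\theta)$.
\item[(L1)] $Z(\theta)$ contains a line through the origin.
\item[(L2)] $Z(\theta)$ contains two different lines through the origin.
\end{itemize}
Each is equivalent to a constructible condition that depends only on $j$. This follows from two theorems of Chevalley \cite[1.8.4 and 13.1.3]{ega}, applied over $\mathbb Z$: for (N), that the local dimension of the fibres of a morphism of finite type is upper semicontinuous, and for (L1) and (L2), that a projection of a constructible set is constructible. Let $\cE$ be the condition that either (L2) holds, or else (N) holds and (L1) fails.

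We claim that if $\theta$ satisfies $\cE$, then $\F_q(\theta)$ has transcendence degree at most $3j^2-2j$.

Suppose first that (L2) holds, and let $z$ and $z'$ span the two lines. Scaling each so that one of its coordinates is $1$, we may assume that they are defined over a field of transcendence degree at most $2(j-1)$. The line through $z$ lies in $Z(\theta)$ exactly when $b_i(z)=0$ and $g_i(z)h_i(z)=0$ for all $i$, and similarly for $z'$. As $z$ and $z'$ are linearly independent, each triple $\theta_i$ satisfies four independent linear equations over this field. So the transcendence degree is at most
$$2(j-1)+j(3j-4)<3j^2-2j.$$

Suppose instead that (N) holds and (L1) fails. Then $Z(\theta)$ contains an irreducible curve $\Gamma$ through the origin, and $\Gamma$ is not a line. So its linear span $\Lambda$ has dimension $e$ for some $2\leq e\leq j$. Writing a basis of $\Lambda$ in reduced echelon form, we see that $\Lambda$ is defined over an algebraically closed field $k_0\subset\K$ of transcendence degree at most $e(j-e)$. For $1\leq i\leq j$, let $k_i$ be the algebraic closure of $k_{i-1}(\theta_i)$ in $\K$. For $0\leq i\leq j$, let $Z_i$ be the set of points of $\Lambda$ that satisfy the first $i$ equations. Then $Z_i$ is defined over $k_i$, and so are all its irreducible components.

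Let $Y_j$ be a component of $Z_j$ containing $\Gamma$. Working downwards, let $Y_{i-1}$ be a component of $Z_{i-1}$ containing $Y_i$. This gives a chain of irreducible varieties
$$\Lambda=Y_0\supset Y_1\supset\cdots\supset Y_j\supset\Gamma.$$
Their dimensions lie between $1$ and $e$, so we have $Y_i=Y_{i-1}$ for at least $j-e+1$ values of $i$. For such an $i$, the triple $\theta_i$ belongs to the variety of all triples $(g,h,b)$ with $gh=b$ on $Y_{i-1}$. This variety is defined over $k_{i-1}$. Since $Y_{i-1}\supset\Gamma$, it has dimension at most $3j-2e$, by Lemma \ref{lem:curve}. Hence $k_i$ has transcendence degree at most $3j-2e$ over $k_{i-1}$. For the other values of $i$ we use the trivial bound $3j$. In total, the transcendence degree of $k_j$ over $\F_q$ is at most
$$e(j-e)+3j^2-2e(j-e+1)=3j^2-2j-(e-2)(j-e)\leq3j^2-2j.$$
This proves the claim.

We now return to our random forms. Fix $\sqrt\eta\in\Fb$, and put
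$$g_i=\alpha_i+\sqrt\eta\,\beta_i,\qquad h_i=\alpha_i-\sqrt\eta\,\beta_i,\qquad b_i=\gamma_i.$$
Then $Z=Z(\theta)$, and $\theta$ is the image of a uniformly random point of $\F_q^{3j^2}$ under an invertible linear map. By the claim and Lemma \ref{lem:count}, the probability that $\theta$ satisfies $\cE$ is at most $Cq^{-2j}$, where $C$ depends only on $j$.

If (N) holds but $\cE$ does not, then $Z$ contains exactly one line through the origin. The equations of $Z$ have coefficients in $\F_q$, so this line is fixed by the Frobenius map, and is therefore spanned by some $z\in\F_q^j$. For every $i$ we have $\gamma_i(z)=0$ and $\alpha_i(z)^2=\eta\beta_i(z)^2$. As $\eta$ is a non-square, the second equation forces $\alpha_i(z)=\beta_i(z)=0$. For a given line, all of this happens with probability $q^{-3j}$, and there are fewer than $q^j$ lines. So the lemma holds with $C_j=C+1$.
\end{proof}

We remark that the exponent in Lemma \ref{lem:isolated} cannot be improved even for $j=2$. Indeed, with probability at least of order $q^{-4}$ we have $g_2=\lambda g_1$ and $b_2=\lambda^{q+1}b_1$ for some $\lambda\in\F_{q^2}$, and then the second equation follows from the first.

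\section{Proofs of Theorems \ref{thm:main}, \ref{thm:codes} and \ref{thm:integers}}

Throughout this section, $c=c(s)\leq1$ is the constant from Theorem \ref{thm:critical}. If we apply a uniformly random permutation to the vertices of the $r$-graph given by that theorem, then each $r$-set becomes an edge with probability at least $cr^{-s}$. We call the result a \emph{random copy}.

\begin{proof}[Proof of Theorem \ref{thm:main}.]
The upper bound is (\ref{eq:average}). For the lower bound, let $m=\lfloor L/2^s\rfloor$, and take the union of $m$ independent random copies on $[n]$. This union is $(s,L)$-sparse. Since $L\leq\binom{r+s}s\leq(2r)^s$, we have $mcr^{-s}\leq1$. So each $r$-set lies in the union with probability at least
$$1-(1-cr^{-s})^m\geq1-e^{-mcr^{-s}}\geq\frac{mc}{2r^s}\geq\frac{c}{2^{s+2}}\cdot\frac L{r^s}.$$
Some outcome has at least this density, and $n$ was arbitrary.
\end{proof}

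For the application to codes, it matters that Theorem \ref{thm:critical} controls the sets of size $r+j$ for all $j\leq s$ at once, because an inserted letter may repeat one that is already present.

\begin{proof}[Proof of Theorem \ref{thm:codes}.]
Let $\cF$ be the $r$-graph on $[n]$ given by Theorem \ref{thm:critical}, and let $C$ consist of all orderings of all its edges. As $n>r^2$, we have
$$|C|\geq cr^{-s}\,n(n-1)\cdots(n-r+1)\geq\tfrac12cr^{-s}n^r.$$
Consider a word of length $r+s$ that contains a codeword. It uses $r+j$ different letters for some $0\leq j\leq s$, with multiplicities $m_1,\ldots,m_{r+j}$, say. These letters span at most $2^j$ edges, and each such edge is the set of letters of at most $\prod_im_i\leq2^{s-j}$ subsequences of length $r$. So the word contains at most $2^s$ codewords.

In the other direction, each word $y\in[n]^r$ is a subsequence of at least $\binom{r+s}s(n-1)^s$ words of length $r+s$. To see this, choose the positions of the $s$ extra letters, and make each extra letter differ from the next letter of $y$, if there is one. The chosen positions can be recovered by matching $y$ greedily from the left, so the resulting words are all different. Hence any code with list size $2^s$ satisfies
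$$|C|\binom{r+s}s(n-1)^s\leq2^sn^{r+s},$$
and so $|C|\leq4^ss!\,n^r/r^s$. This proves the first statement.

For the second, suppose that $|C|\geq\delta n^r$, where $\delta>0$ is fixed and $n$ is large. Viewing $C$ as an $r$-partite $r$-graph, we see from the theorem of Erd\H{o}s \cite{erdos64} that $C$ contains a product $\{a_1,b_1\}\times\cdots\times\{a_r,b_r\}$ with $a_i\neq b_i$ for all $i$. The word $a_1b_1\cdots a_sb_s\,a_{s+1}\cdots a_r$ then contains at least $2^s$ different codewords.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integers}.]
Write $\omega(a)$ and $\Omega(a)$ for the number of prime factors of $a$, counted without and with multiplicity respectively. The upper bound is Erd\H{o}s's argument. For any admissible $A$,
$$\Big(\sum_{a\in A}\frac1a\Big)\Big(\sum_{b\leq x,\ \Omega(b)=s}\frac1b\Big)\leq2^s\sum_{m\leq x^2}\frac1m=O(\log x).$$
The second factor on the left is at least $\big(\sum_{p\leq x^{1/s}}1/p\big)^s/s!$, which has order $(\log\log x)^s$ by Mertens' theorem.

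For the lower bound, let $P$ be the set of primes up to $x$. For each $1\leq r\leq|P|$, let $\cF_r$ be a random copy of uniformity $r$ on the vertex set $P$. Let $A$ consist of the squarefree integers $1<a\leq x$ whose prime factors form an edge of $\cF_{\omega(a)}$. If $m=ab$ with $a\in A$ and $\Omega(b)=s$, then $r=\omega(a)=\Omega(m)-s$ is determined by $m$. At most $r+s$ primes divide $m$, so there are at most $2^s$ choices for $a$. Thus $A$ is admissible.

The expectation of $\sum_{a\in A}1/a$ is at least $c\sum1/(a\,\omega(a)^s)$, where the sum is over the squarefree $a$ with $1<a\leq x$. The reciprocals of these integers sum to $(6/\pi^2+o(1))\log x$. Also
$$\sum_{a\leq x}\frac{\omega(a)}a\leq\Big(\sum_{p\leq x}\frac1p\Big)\Big(\sum_{k\leq x}\frac1k\Big)=(1+o(1))\log x\,\log\log x,$$
so the integers with $\omega(a)>4\log\log x$ contribute at most $(1/4+o(1))\log x$ to that sum of reciprocals. As $6/\pi^2>1/4$, the expectation is at least a positive constant times $\log x/(\log\log x)^s$.
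\end{proof}

\section{Concluding remarks}

We have determined $\pi(r,s,L)$ only up to a factor depending on $s$, and we have not estimated the constants $C_j$. We do not know whether $r^s\pi(r,s,2^s)$ converges. Even for $s=1$, its limit points are known only to lie between $1/e$ and $1$ (see \cite{pyz}).

It is natural to ask what happens when $s$ grows with $r$. If in our construction one takes $q=2$, uses no quadrics and simply keeps all the full sets, then an $(r+j)$-set spans at most $2^j$ edges for every $j$, because a $j$-dimensional affine space over $\F_2$ has only $2^j$ points. This is essentially a construction of Tolhuizen \cite{tol}, and it gives $\pi(r,s,2^s)\geq2^{-r}\prod_{k=1}^\infty(1-2^{-k})$ for all $r$ and $s$. When $s=r$, this is within a factor $O(\sqrt r)$ of (\ref{eq:average}). So the averaging bound is close to the truth at both ends of the range. Is there an absolute constant $\varepsilon>0$ such that
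$$\pi(r,s,2^s)\geq\varepsilon^s\Big/\binom{r+s}s$$
for all $r\geq s$?

Finally, for a $t$-graph $F$, let $F(r)$ be the $r$-graph obtained by adding the same $r-t$ new vertices to every edge. For graphs $F$, the results of \cite{eil} and \cite{pyz} show that the Tur\'an density of $F(r)$ is zero, or $r^{-1+o(1)}$, or bounded away from zero. Theorem \ref{thm:main} shows that finite families of hypergraphs behave differently. Put $t=s(2^s+1)$. Any $2^s+1$ edges on $r+s$ vertices have at least $r-t$ vertices in common. So, for $r\geq t$, being $(s,2^s)$-sparse is the same as containing no $F(r)$ for which $F$ is a $t$-graph with $t+s$ vertices and $2^s+1$ edges. Thus every order $r^{-s}$ arises from a finite family. We do not know whether each of them arises from a single hypergraph.

\begin{thebibliography}{99}

\bibitem{bes} W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

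\bibitem{bukh} B.~Bukh, Random algebraic construction of extremal graphs, \emph{Bull. London Math. Soc.} 47 (2015), 939--945.

\bibitem{clemen} F.~C.~Clemen, Applications of sparse hypergraph colorings, arXiv:2406.01499.

\bibitem{eil} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for daisies and hypercubes, \emph{Bull. London Math. Soc.} 56 (2024), 3838--3853.

\bibitem{erdos64} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{erdos73} P.~Erd\H{o}s, Problems and results on combinatorial number theory, in \emph{A Survey of Combinatorial Theory}, North-Holland, 1973, 117--138.

\bibitem{ff} P.~Frankl and Z.~F\"uredi, An exact result for 3-graphs, \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{gs} R.~L.~Graham and N.~J.~A.~Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.

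\bibitem{gm} A.~Grebennikov and J.~P.~Marciano, $C_{10}$ has positive Tur\'an density in the hypercube, \emph{J. Graph Theory} (2025).

\bibitem{ega} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, \emph{Publ. Math. IH\'ES} 20 (1964) and 28 (1966).

\bibitem{heintz} J.~Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.

\bibitem{pyz} O.~Pikhurko, J.~Yang and X.~Zhu, Tur\'an densities of hypergraph augmentations, arXiv:2610.11757.

\bibitem{sid} A.~Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, \emph{J. Combin. Theory Ser. B} (2024); arXiv:2205.02006.

\bibitem{tol} L.~Tolhuizen, New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback, \emph{IEEE Trans. Inform. Theory} 46 (2000), 1043--1046.

\bibitem{tseng} D.~Tseng, Collections of hypersurfaces containing a curve, \emph{Int. Math. Res. Not.} (2020).

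\bibitem{yz} J.~Yang and X.~Zhu, Near-optimal Tur\'an densities of $r$-graphs on $r+1$ vertices, arXiv:2608.18924.

\end{thebibliography}

\end{document}
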